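\documentclass[a4paper,11pt]{article}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\ap}{\alpha'}
\newcommand{\F}{\mathcal{F}}

\title{An emergent universe with four large dimensions\\ as a single solution of $\ap$-Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the all-order $\ap$ equations of string cosmology, sourced by a string gas with an evolving equation of state, have a smooth solution leading from an asymptotically static ten-dimensional Einstein-frame phase to a four-dimensional radiation era. Six radii are attracted to the self-dual value, the dilaton converges without a potential, the coupling can be kept arbitrarily small, and the Einstein-frame spacetime is geodesically complete. The result holds for an open class of duality-invariant Hamiltonians with arbitrary multi-trace terms, compatible with any finite number of perturbative coefficients. The gas is phenomenological, with a Hagedorn plateau and a $3+6$ splitting of its pressures. The main requirement on the Hamiltonian is that it change sign.
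\end{abstract}

\tableofcontents

\section{Introduction}

Standard cosmology describes the universe well from the radiation era onwards, but it is singular when followed into the past. String Gas Cosmology (SGC) \cite{BV} proposes a different beginning. Space is a nine-torus filled with hot strings, T-duality relates small radii to large ones, and the temperature stays below the Hagedorn value. Three directions grow once their winding modes annihilate, while winding and momentum modes hold the other six near the string length \cite{WB,PB,BW}. The scenario needs a background that is initially static in the Einstein frame, and two-derivative dilaton gravity \cite{TV} does not supply one.

Hohm and Zwiebach classified the duality-invariant corrections to the cosmological action to all orders in $\ap$ \cite{HZ}. Matter was added in \cite{BBF0}, and it was found in \cite{BF} that a winding gas can support String-frame de Sitter (dS) expansion that is static in the Einstein frame. On this basis Bernardo, Brandenberger and Franzmann built a three-stage model that ends with four large dimensions \cite{BBF}. Each of its stages assumes a different dS solution with a constant equation of state (EoS). The stages are glued without matching derivatives, and the transitions are not solved. The internal directions are set to be static, which makes the multi-trace terms harmless. Finally the dilaton runs to strong coupling, where an external mechanism is invoked to stop it.

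Later work has mostly concerned bounces. Quintin, Bernardo and Franzmann examined particular resummations of the action with matter of constant EoS \cite{QBF}. Gasperini and Veneziano passed to a Hamiltonian description and obtained regular vacuum bounces when the Hamiltonian returns to zero \cite{GV}. Conzinu et al.\ added a dilaton potential and found, partly numerically, evolutions from the string vacuum to dust or dS attractors \cite{Con}. The exit from the Hagedorn phase is still treated as an open problem in the recent two-derivative analysis \cite{PRW}. We know of no solution that joins the static phase to a four-dimensional radiation era.

Here we prove that such a solution exists. It solves the nine-direction equations at all times, with an evolving EoS and arbitrary multi-trace terms. The stabilization of the internal radii follows from the equations of motion. So does the freezing of the dilaton, a possibility raised at the end of \cite{BBF}. We use the Hamiltonian variables of \cite{GV}, a shooting argument of Wa\.zewski type \cite{Waz}, and an all-order version of the radiation attractor of \cite{TV}.

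Section \ref{summary} describes the model. Section \ref{setup} gives the equations and the hypotheses. In Section \ref{model} we state the theorem and prove it, first in the String frame and then in the Einstein frame. Section \ref{conclusion} discusses its limits. The appendices contain one estimate, examples of admissible theories and a converse.

\section{Summary of the Model}\label{summary}

The model has two inputs. The first is a Hamiltonian $h$ that encodes the $\ap$-corrections. Apart from its symmetries and its leading term, we only constrain its restriction to isotropic configurations, which must have a negative well.

The second input is the EoS. At small radii the gas is winding dominated, with $w=-1/9$. It then reaches the Hagedorn plateau, where the pressure almost vanishes. The transition may have any smooth non-positive profile, and the plateau may be arbitrarily long. Near the self-dual point the pressures are positive in three directions and restoring in six. As in \cite{BBF}, this splitting stands for the mechanism of \cite{BV} and is assumed.

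The resulting history has three stages. In stage 1 the universe emerges from the winding dS solution. In stage 2 it crosses the plateau, slightly overshoots the self-dual radius, contracts, and almost comes to rest there at low curvature. In stage 3 the residual pressures take over. Three directions expand as in a radiation universe and the other six settle at the self-dual radius. The shifted dilaton decreases throughout, so the third dS phase of \cite{BBF} and its approach to strong coupling do not occur.

The main difficulty is to connect stage 1 to stage 2. We do this backwards in time. The isotropic solutions that come to rest at the self-dual radius form a one-parameter family. Followed into the past, the two ends of this family leave a bounded region of phase space through different walls. Some member therefore never leaves, and we show that it comes from a winding dS solution.

\section{$\ap$-Cosmology in Hamiltonian form}\label{setup}

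\subsection{Review of the anisotropic equations}

We consider a rectangular nine-torus with radii $\sqrt{\ap}\,e^{\lambda_i(t)}$ and vanishing two-form, so that $\lambda_i=0$ is the self-dual radius. We write $H_i=\dot\lambda_i$ and $\Phi=2\phi-\sum_i\lambda_i$, where $e^\phi$ is the string coupling.

On these backgrounds the single-trace operators of \cite{HZ} are proportional to $\sum_iH_i^{2k}$, and the multi-trace operators are products of such sums (see also \cite{CHZ}). The gravitational Lagrangian is thus $e^{-\Phi}(-\dot\Phi^2-\F)/2\kappa^2$, where $\F=-\sum_iH_i^2+O(\ap)$ is a symmetric function of the $H_i^2$. Let the matter have no dilatonic charge, comoving energy $\bar\rho$ and pressures $\bar p_i=w_i\bar\rho$. The equations of motion are
\begin{equation}\label{lag}
\dot\Phi^2+\sum_iH_i\partial_i\F-\F=2\kappa^2e^\Phi\bar\rho,\qquad
\partial_t\big(e^{-\Phi}\partial_i\F\big)=-2\kappa^2\bar p_i,\qquad
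2\ddot\Phi-\dot\Phi^2+\F=0 .
\end{equation}
They reduce to the anisotropic equations of \cite{BBF} when $\F$ is single-trace.

Following \cite{GV,Con}, introduce $z_i=-\frac12\partial_i\F$ and $h(z)=\F+2z\cdot H$. Set also $u=-\dot\Phi$ and $E=2\kappa^2e^\Phi\bar\rho$. Then \eqref{lag} becomes
\begin{equation}\label{ham}
\dot\lambda_i=H_i(z)=\tfrac12\partial_ih,\qquad
\dot z_i=-uz_i+\tfrac12Ew_i,\qquad
\dot u=-\tfrac12E-z\cdot H,\qquad E=u^2-h(z).
\end{equation}
Differentiating the last relation gives the continuity equation
\begin{equation}\label{cont}
\dot E=-E\,(u+w\cdot H).
\end{equation}
In particular $E$ stays positive if it is positive once.

As in \cite{GV}, we define the non-perturbative theory by \eqref{ham} with a single-valued $h$. We take $h$ to be smooth, invariant under permutations and sign changes of the $z_i$, and equal to $|z|^2+O(|z|^4)$ near the origin. Equations \eqref{lag} and \eqref{ham} agree wherever the Hessian of $h$ is invertible, and hence to every order in $\ap$. Globally, $\F$ may have several branches.

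\subsection{Isotropic solutions and the class of theories}

Put $\lambda_i=\lambda$, $z_i=-s$ and $w_i=-\omega(\lambda)/9$. Define
\begin{equation}
g(s)=h(-s,\dots,-s)=9s^2+O(s^4),\qquad H(s)=-\frac{g'(s)}{18},\qquad F(s)=g-sg'=g+18sH .
\end{equation}
Here $H$ is the common Hubble rate and $F$ is the value of $\F$. Equations \eqref{ham} and \eqref{cont} reduce to
\begin{equation}\label{iso}
\dot\lambda=H,\qquad \dot s=-us+\frac{\omega E}{18},\qquad \dot u=\frac{F-u^2}{2},\qquad E=u^2-g,\qquad \dot E=E(\omega H-u).
\end{equation}
For $\omega=1$, the equilibria of $(s,u)$ with $E>0$ and $u\ge0$ obey
\begin{equation}\label{wind}
u=H>0,\qquad F=H^2,\qquad E=18sH .
\end{equation}
We call them \emph{winding points}. They are the dS solutions of stage 1.\footnote{The additional relation $dF/dH=2H$ used in \cite{BF,BBF} selects the special case $H=9s$. We do not need it.} For $\omega=0$, a point with $F=0$ and $g<0$ gives a pressureless dS solution with $u=0$.

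We call $h$ \emph{admissible} if $g$ is real-analytic and there is an $s_M>0$ such that:
\begin{itemize}
\item[(T1)] $g(s_M)>\max_{[0,s_M]}F$;
\item[(T2)] $g$ has at least one zero in $(0,s_M)$, and all its zeros there are simple;
\item[(T3)] $g''>0$ at every point of $(0,s_M)$ where $F=0$ and $g<0$.
\end{itemize}
Condition (T2) is the sign change familiar from \cite{GV}. Condition (T1) says that $g$ rises again, and it is automatic for a polynomial of degree at least four with positive leading coefficient. Condition (T3) says that each well contains a single, non-degenerate pressureless dS solution. The existence of a winding point is not assumed, and will follow from the proof. Appendix \ref{theories} shows that the class is open and can match any finite number of coefficients of the $\ap$-expansion.

\subsection{The string gas}

Fix a smooth \emph{profile} $\omega(\lambda)\ge0$ with $\omega=1$ for $\lambda\le\lambda_w$ and $\omega=0$ for $\lambda\ge-1$, where $\lambda_w\le-2$. A \emph{gas} is a smooth map $w(\lambda_1,\dots,\lambda_9)$ that is bounded, together with its first derivatives, by a constant $M$. We use $a=1,2,3$ for the external directions and $b=4,\dots,9$ for the internal ones. Given $D>0$ and $\epsilon>0$, we require:
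\begin{itemize}
\item[(G1)] On the diagonal $\lambda_i=\lambda$, one has $w_i=-1/9$ for $\lambda\le\lambda_w$, and $|w_i+\omega(\lambda)/9|\le\epsilon$ for $\lambda_w\le\lambda\le D$.
\item[(G2)] In the region $\mathcal V=\{\lambda_a\ge-1,\ |\lambda_b|\le1\}$, one has $|w|\le2/3$ and
\[
w_a\ge w_-,\qquad |w_a-\tfrac13|\le Ce^{-\gamma\min(\lambda_1,\lambda_2,\lambda_3)},\qquad w_b=-k_b\lambda_b,\qquad k_-\le k_b\le\tfrac1{40}.
\]
Here $w_-,k_-,C,\gamma$ are arbitrary positive constants, and the $k_b$ may depend on all the radii.
\end{itemize}

For an example, let $\Theta$ be a smooth step rising from $0$ to $1$ on $[0,1]$, and take $\epsilon\le1/40$. Set
\begin{equation}\label{example}
\begin{aligned}
w_a&=-\tfrac19\omega(\lambda_a)+\Theta(\lambda_a+2)\big[\epsilon+(\tfrac13-\epsilon)\Theta(\lambda_a-D)\big],\\
w_b&=-\tfrac19\omega(\lambda_b)-\epsilon\,\Theta(\lambda_b+2)\tanh\lambda_b .
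\end{aligned}
\end{equation}
This gas satisfies (G1) and (G2) with $M$ independent of $\epsilon$. It follows from the matter Lagrangian $-\bar\rho(\lambda)$, where $\bar\rho\propto\exp(-\sum_i\int w_i\,d\lambda_i)$.

\section{Emergent scenario with four large dimensions}\label{model}

\begin{theorem}
Let $h$ be admissible. There is a $D>0$, depending only on $h$, with the following property. For every profile $\omega$ and every $M$ there is an $\epsilon>0$ such that each gas obeying (G1) and (G2) supports a smooth solution of \eqref{ham} on all of $t\in\mathbb R$, with $\bar\rho>0$ and $\dot\Phi<0$, for which:
\begin{enumerate}
\item[(i)] At early times the nine radii are equal and $w_i=-1/9$. As $t\to-\infty$ the solution tends to a winding point, and the Einstein-frame scale factor tends to a positive constant.
\item[(ii)] As $t\to+\infty$, each $e^{\lambda_a}/t^{1/2}$ tends to a positive constant, $\lambda_b\to0$, and $\phi$ has a finite limit. All solutions of \eqref{ham} with nearby initial data share this behaviour.
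\item[(iii)] The curvature is bounded in both frames, the Einstein-frame spacetime is geodesically complete, and $\sup_te^\phi$ can be made as small as desired by increasing the amount of gas.
\end{enumerate}
\end{theorem}

\subsection{Dynamics in the String frame}

Let $s_1$ be the first positive zero of $g$. Since $F(s_1)=-s_1g'(s_1)>0$, condition (T1) lets us fix $u_M>0$ with
\[
\max_{[0,s_M]}F<u_M^2<g(s_M).
\]
We work in the bounded region
\[
\mathcal N=\{0<s<s_M,\ 0<u<u_M,\ u^2>g(s)\}.
\]

\begin{proposition}\label{P1}
For every profile $\omega$, the system \eqref{iso} has a solution with $(s,u)\in\mathcal N$ for all $t\in\mathbb R$ and with these properties:
\begin{enumerate}
\item[(a)] $\lambda\to0$, $u\to0$ and $s/u\to0$ as $t\to+\infty$;
\item[(b)] $\lambda\to-\infty$ and $(s,u)$ tends to a winding point as $t\to-\infty$;
\item[(c)] $\lambda\le D$ for all $t$, where $D$ depends only on $h$.
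\end{enumerate}
\end{proposition}

We construct the solution and prove (a) in Section \ref{st2}. Part (b) is proved in Section \ref{st1} and part (c) in Appendix \ref{overshoot}.

\subsubsection{Stage 2 -- crossing the Hagedorn plateau}\label{st2}

Where $\omega=0$, the ratio $v=E/s$ is conserved, and
\begin{equation}\label{plateau}
u^2=Q_v(s)\equiv g(s)+vs,\qquad \dot s=-us,\qquad \frac{d\lambda}{ds}=\frac{g'(s)}{18\,s\,u}.
\end{equation}
Fix $s_0<s_1$ such that $g'>0$ on $(0,s_0]$. At the maximum of $g$ on $[0,s_1]$ we have $g=F$, so $g<u_M^2$ on this interval. Define $v_2>0$ by $Q_{v_2}(s_0)=u_M^2$, and let
\begin{equation}\label{lv}
\lambda_v(s)=\int_0^s\frac{g'(\sigma)\,d\sigma}{18\,\sigma\sqrt{Q_v(\sigma)}} .
\end{equation}
For $0<v<v_2$, consider the solution of \eqref{iso} with
\[
(\lambda,s,u)\big|_{t=0}=\big(\lambda_v(s_0),\ s_0,\ \sqrt{Q_v(s_0)}\big).
\]
These data depend continuously on $v$. For $t\ge0$ the solution obeys \eqref{plateau} and stays in $\mathcal N$, while $s$ and $\lambda=\lambda_v(s)$ decrease to zero. Since $s/u\le\sqrt{s/v}$, property (a) holds for every $v$.

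\paragraph{Exits.} Follow the solution backwards, and suppose that it first meets the boundary of $\mathcal N$ at a time $t_0<0$. Then $E(t_0)>0$. Hence $g(s)<u_M^2$ at $t_0$, which excludes $s=s_M$. Two types of exit remain:
\[
\text{I:}\quad u=0,\qquad\qquad \text{II:}\quad u=u_M\ \text{ or }\ s=0 .
\]
They are mutually exclusive, because $s=0$ implies $u^2=E>0$. We check that every exit is transversal.

At $u=u_M$ we have $\dot u=(F-u_M^2)/2<0$.

At $s=0$ we have $\dot s=\omega E/18\ge0$. If $\omega$ vanished at this point, uniqueness would give $s\equiv0$ and $\lambda$ constant, since $H(0)=0$. Therefore $\dot s>0$.

At $u=0$ we have $g=-E<0$. Also $\dot u=F/2\ge0$, because $u>0$ just after $t_0$. Suppose that $F=0$, and write $s_F=s(t_0)$. By (T3), $F'(s_F)=-s_Fg''(s_F)<0$. Near this point the quadrant $\{s\ge s_F,\ u\le0\}$ is forward invariant: $\dot s\ge0$ on the edge $s=s_F$, and $\dot u=F/2\le0$ on the edge $u=0$. This contradicts $u>0$ just after $t_0$. Therefore $\dot u>0$.

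By transversality and continuous dependence, the values of $v$ with exits of type I and of type II form two disjoint open subsets of $(0,v_2)$.

\paragraph{Both types occur.} For $v$ close to $v_2$, the solution starts next to the wall $u=u_M$, where $\dot u<0$. Its exit is of type II.

For small $v$, the first positive zero $s_1(v)$ of $Q_v$ is simple and close to $s_1$, and $Q_v<u_M^2$ up to that zero. As $v\to0$ we have $\lambda_v(s_0)\to+\infty$, because $g'/(\sigma\sqrt g)\sim6/\sigma$ near the origin. The contribution of $[s_0,s_1(v)]$ to \eqref{lv} stays bounded, since $g'(s_1)\ne0$. Thus $\lambda_v>0$ on $(0,s_1(v)]$, and \eqref{plateau} remains valid until the solution reaches $u=0$. This takes a finite time, and the exit is of type I.

The interval $(0,v_2)$ is connected, so some $v$ has no exit. For this value $s$, $u$ and $\dot\lambda$ are bounded, and the solution exists on all of $\mathbb R$. We fix this solution.

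\subsubsection{Stage 1 -- winding EoS in the far past}\label{st1}

\paragraph{$E$ stays away from zero.} Suppose that $E(t_n)\to0$ for some sequence $t_n\to-\infty$. Since $\dot E/E$ is bounded, $E(t_n+t)\to0$ locally uniformly in $t$. By the Arzel\`a--Ascoli theorem, a subsequence of $(s,u)(t_n+t)$ converges to a bounded solution on $\mathbb R$ of
\[
\dot s=-us,\qquad \dot u=\tfrac12(F-u^2),\qquad u=\sqrt{g(s)} .
\]
Along this limit $s$ is monotone, so it tends to an equilibrium at both ends. An equilibrium with $s>0$ would have $g=F=0$, hence $g'=0$, which (T2) forbids. So the limit is $s\equiv u\equiv0$, and $(s,u)(t_n)\to(0,0)$ along the subsequence.

Choose $\delta\in(0,s_1)$ with $F\le0$ on $[0,\delta]$. Our solution cannot leave the set $\{s<\delta,\ u^2<g(\delta)\}$ forwards in time: $\dot u\le-u^2/2$ there, and $g(s)<u^2$ prevents $s=\delta$. It lies in this set at arbitrarily early times, and therefore at all times. But then $\partial_t(1/u)\ge1/2$ on $\mathbb R$, which is impossible for a positive function. Hence $E$ is bounded below by a positive constant for $t\le0$.

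\paragraph{The radii shrink to zero.} By \eqref{iso}, $Ee^{-\Phi}$ is a constant multiple of $\exp\int_0^\lambda\omega$. Since $u>0$, the shifted dilaton has a limit in $(-\infty,+\infty]$ as $t\to-\infty$.

If this limit is infinite, then $\exp\int_0^\lambda\omega\to0$, which forces $\lambda\to-\infty$. If it is finite, then $u$ is integrable on $t\le0$. Because $\dot u$ and $\ddot u$ are bounded, it follows that $u\to0$ and $\dot u\to0$, and so $F\to0$. Then $18sH=F-u^2+E$ is bounded below by a positive constant at early times. So is $H$, and again $\lambda\to-\infty$.

\paragraph{Convergence.} There is now a time $t_w$ before which $\lambda\le\lambda_w$. For $t\le t_w$ the pair $(s,u)$ follows an analytic planar vector field $X$, and its past limit set is a compact subset of $\{u\ge0,\ E>0\}$. The equilibria in this limit set are winding points. They are finite in number, since $F-H^2=-10s^2+\cdots$ is analytic and not identically zero.

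We use the Poincar\'e--Bendixson theorem \cite{Perko}. For an analytic planar field, a compact limit set with finitely many equilibria is either a single equilibrium, or contains a simple closed curve made of orbits (a periodic orbit or a separatrix cycle).

Suppose that there is such a curve, with interior $W$. The set $\{u\ge0,\ u^2>g(s)\}$ contains the curve and is preserved when $u$ is increased, so it also contains $\overline W$. The flow leaves $W$ invariant and thus preserves $\int_W ds\,du/E$. However, \eqref{iso} gives $\operatorname{div}X=H-2u$ and $\dot E=E(H-u)$, so that
\begin{equation}
\operatorname{div}(X/E)=-u/E<0\quad\text{in }W .
\end{equation}
By Liouville's formula the integral strictly decreases, a contradiction. The solution therefore converges to a winding point, which proves Proposition \ref{P1}(b).

\subsubsection{Stage 3 -- radiation EoS and stabilization}

We return to the full system \eqref{ham}, with nine independent radii.

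\begin{proposition}\label{P2}
There is a $u_0>0$, depending only on $h$, such that the following holds for every gas obeying (G2). Any solution that enters the open set
\[
\mathcal U=\{0<u<u_0,\ |z|<u/25,\ |\lambda|<1/25\}
\]
exists for all later times, keeps $0<u<u_0$ and $|z|\le u$, and has the limits stated in (ii).
\end{proposition}

\begin{proof}
Let $x=z/u$ and $\Omega=E/u^2$. A prime denotes $d/d\tau$, where $d\tau=u\,dt$ and $\tau=0$ at a time when the solution is in $\mathcal U$. The symmetries of $h$ give
\[
H_i=(1+\eta_i)z_i,\qquad \eta\equiv\frac{z\cdot H-h}{u^2},\qquad \eta_i,\ \eta=O(u^2)\quad\text{for }|x|\le1 .
\]
Equations \eqref{ham} take the exact form
\begin{equation}\label{low}
x_i'=\frac\Omega2(w_i-x_i)+\eta x_i,\qquad \lambda_i'=(1+\eta_i)x_i,\qquad \frac{u'}u=-1+\frac\Omega2-\eta,
\end{equation}
with $\Omega=1-h/u^2=1-|x|^2+O(u^2)$.

Choose $u_0$ so that $|x|\le0.7$ and $u\le u_0$ imply $\frac12\le\Omega\le1$ and $|\eta|,|\eta_i|\le0.01$. Then
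\[
\Gamma\equiv\Omega/2-\eta\in[0.24,\,0.51].
\]
We assume that $|x|\le0.7$, $u\le u_0$ and $\lambda\in\mathcal V$, and show that none of these conditions can fail.

First, $u\le u_0e^{-\tau/3}$, so $\eta$ and $\eta_i$ decay exponentially. Next, at $|x|=0.7$ we have
\[
|x|'\le\tfrac14\big(\tfrac23-0.7\big)+0.007<0 .
\]

In the external directions $x_a'=-\Gamma x_a+\Omega w_a/2$. Integrating twice gives
\[
x_a\ge-\tfrac1{25}e^{-\tau/5}+\tfrac14w_-(1-e^{-\tau}),\qquad
\lambda_a\ge-\tfrac{11}{25}+\tfrac18w_-(\tau-1+e^{-\tau}).
\]
Thus $\lambda_a$ stays above $-1$ and grows at least linearly.

In the internal directions put $\xi_b=\lambda_b+10x_b$. Then
\[
\lambda_b'=\frac{1+\eta_b}{10}(\xi_b-\lambda_b),\qquad \xi_b'=-A\,\xi_b+(A-B)\lambda_b,
\]
where $A=\Gamma-(1+\eta_b)/10$ and $B=5\Omega k_b$. With $B_-=5k_-/2$, these coefficients satisfy
\[
0<B_-\le B\le\tfrac18<A<1 .
\]
Let $\theta=1+B_-/2$ and $N=\max(|\lambda_b|,\theta|\xi_b|)$. If the first entry attains the maximum, then
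\[
|\lambda_b|'\le-\tfrac1{20}(1-1/\theta)|\lambda_b| .
\]
If the second entry attains it, then
\[
|\xi_b|'\le[A(\theta-1)-B\theta]\,|\xi_b|\le-\tfrac12B_-|\xi_b| .
\]
Hence $N$ decreases exponentially. Since $N(0)\le22/25$, we keep $|\lambda_b|<1$. The three conditions therefore hold for all $\tau\ge0$, and $t=\int d\tau/u\to\infty$.

The estimate on $N$ shows that $\lambda_b$ and $x_b$ decay exponentially in $\tau$. By (G2) so does $w_a-\frac13$, and then by \eqref{low} so does $x_a-\frac13$. Up to exponentially small terms we obtain
\[
\Omega=\tfrac23,\qquad \lambda_a'=\tfrac13,\qquad u'/u=-\tfrac23,\qquad 2\phi'=-1+\sum_i\lambda_i'=0 .
\]
Thus $\phi$ converges, and asymptotically $e^{\lambda_a}\propto e^{\tau/3}$ and $t\propto e^{2\tau/3}$.
\end{proof}

\subsubsection{Transition between stage 2 and stage 3}

Let $Y_0(t)$ be the solution of Proposition \ref{P1}, viewed as a curve $(\lambda_i,z_i,u)$. By (a), it lies in $\mathcal U$ at some time $T>t_w$. The curve, the times $t_w$ and $T$, and the set $\mathcal U$ depend only on $h$ and $\omega$.

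Now take any gas obeying (G1) and (G2). For $t\le t_w$, the curve $Y_0$ solves \eqref{ham} exactly for this gas. Let $Y$ be the solution of \eqref{ham} that agrees with it at those times. On $[t_w,T]$, property (c) and (G1) show that $Y_0$ fails to solve the equation for each $z_i$ by at most $\epsilon E/2$. It solves the other equations exactly.

Near this compact arc, the vector field has a Lipschitz constant that depends only on $h$, $\omega$ and $M$. Gronwall's inequality then gives, for small $\epsilon$,
\[
|Y(t)-Y_0(t)|\le K\epsilon\qquad(t_w\le t\le T),
\]
with $K=K(h,\omega,M)$. Choose $\epsilon$ small enough that $u>0$ along this part of $Y$ and that $Y(T)\in\mathcal U$.

Proposition \ref{P2} continues $Y$ to $t=+\infty$ and gives (ii). The statement about nearby data holds because $\mathcal U$ is open. Since $Y$ is one orbit of a smooth vector field, it is smooth at all times. Both $z$ and $u$ are bounded along it, $u>0$, and $E>0$ by \eqref{cont}.

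\subsection{Dynamics in the Einstein frame}

The Einstein metric is $e^{-\phi/2}$ times the String metric, so $dt_E=e^{-\phi/4}dt$ and $a_{E,i}=e^{\lambda_i-\phi/4}$.

For $t\le t_w$ we have $\bar\rho\propto e^\lambda$ and $2\phi=\Phi+9\lambda$. Hence
\begin{equation}
a_E=e^{-(\Phi+\lambda)/8}\propto E^{-1/8}.
\end{equation}
As $t\to-\infty$, $E$ tends to the positive value in \eqref{wind}, so $a_E$ tends to a positive constant. This completes (i).

In the same limit $\dot\phi=(9H-u)/2$ tends to $4H>0$, so $\phi\to-\infty$. Together with (ii), this shows that $\phi$ is bounded above on $\mathbb R$. Equations \eqref{ham} are unchanged under
\[
\Phi\to\Phi-c,\qquad\bar\rho\to e^c\bar\rho,
\]
which multiplies the coupling by $e^{-c/2}$. The coupling can therefore be made uniformly as small as we wish.

Since $z$, $u$ and $w$ are bounded, so are $H_i$, $\dot H_i$, $\dot\phi$ and $\ddot\phi$. The orthonormal curvature components are polynomials in these quantities, multiplied by $e^{\phi/2}$ in the Einstein frame. They are bounded in both frames.

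Finally, $t_E$ covers all of $\mathbb R$ because $\phi$ is bounded above. By (i) and (ii), every $a_{E,i}$ is bounded below by a positive constant. Along a geodesic with affine parameter $\ell$ and conserved momenta $q_i$,
\[
\Big(\frac{dt_E}{d\ell}\Big)^2=m+\sum_i\frac{q_i^2}{a_{E,i}^2},\qquad m\in\{1,0,-1\}.
\]
The right side is bounded. A geodesic thus stays in a compact region, with bounded velocity, during any finite interval of $\ell$. The spacetime is complete, which proves (iii) and the theorem. \qed

\section{Conclusion and Discussions}\label{conclusion}

We have shown that the passage from a static ten-dimensional phase to a four-dimensional radiation era, proposed in \cite{BBF}, is realized by one solution of the all-order equations. It needs no gluing, no restriction on the multi-trace terms, no assumption that the internal directions are static, and no dilaton potential. The assumed existence of three dS solutions is replaced by the open conditions (T1)--(T3) on a function of one variable. Appendix \ref{theories} shows that the sign change in (T2) cannot simply be dropped.

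The theorem is conditional on its two inputs. We do not know whether string theory yields a single-valued admissible $h$, since no finite number of perturbative coefficients can decide this. The EoS is modelled and is not derived from a partition function. In particular we do not explain the number three, and the efficiency of winding annihilation has been questioned \cite{EGJK}. We have also not computed an explicit value for $\epsilon$, which may depend on the length of the plateau.

The solution has further limitations. Its future is an attractor, but its past is selected by shooting, and we do not claim that it is generic. Two-form and inhomogeneous perturbations have not been studied. The String-frame metric is past incomplete, like any flat expanding dS patch. The dilaton freezes but remains massless, so a later matter era would require more structure. Finally, the accelerated third stage used in \cite{BBF2} to address the size problem is absent, and that problem would have to be reconsidered on the present background.

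\appendix

\section{A bound on the overshoot}\label{overshoot}

We prove Proposition \ref{P1}(c). Consider a maximal time interval on which $\lambda>0$. By (b) it begins at a finite time, with $\lambda=0$. By (a) it ends at $\lambda=0$, possibly as $t\to+\infty$. On this interval \eqref{plateau} holds with some constant $v>0$, and $s$ is strictly decreasing. The total rise $I_+$ and the total fall $I_-$ of $\lambda$ are
\[
I_\pm=\int\frac{\max(\pm H,0)}{s\sqrt{Q_v(s)}}\,ds .
\]
The integrals run over a subset of $(0,s_M)$ on which $0<Q_v<u_M^2$. They are equal, and they bound $\lambda$ on the interval. It suffices to bound one of them for each $v$.

The integrand of $I_+$ vanishes on $(0,s_0]$. On $[s_0,s_M]$ the function $Q_v$ tends in $C^1$ to $g$ as $v\to0$, and the zeros of $g$ there are simple. Hence there is a $v_1>0$, depending only on $g$, such that $I_+$ is uniformly bounded for $v\le v_1$.

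For $v\ge v_1$ we bound $I_-$. On $(0,s_0]$ the ratio $|H|/s$ is bounded and $Q_v\ge v_1s$, so this range contributes a bounded amount. By analyticity, the part of $[s_0,s_M]$ where $H<0$ consists of finitely many intervals. On each of them $Q_v'=v-18H\ge18|H|$, so each contributes at most
\[
\frac1{18s_0}\int\frac{dQ_v}{\sqrt{Q_v}}\le\frac{u_M}{9s_0}.
\]
None of these bounds involves $\omega$. We take $D$ to be the larger of the bounds on $I_+$ and $I_-$.

\section{Admissible theories and a converse}\label{theories}

Conditions (T1)--(T3) are strict inequalities and non-degeneracy conditions on a compact interval. They persist under $C^2$-small analytic changes of $g$ that keep the form $9s^2+O(s^4)$.

For an explicit family, take
\begin{equation}\label{sextic}
g=9s^2(1-\mu s^{2n}+\nu s^{4n}),\qquad \nu>0,\quad n\ge1 .
\end{equation}
If $\mu>2\sqrt\nu$, then $g$ has two simple positive zeros $s_1<s_2$, so (T2) holds. The function
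\[
F=-9s^2\big[1-(2n+1)\mu s^{2n}+(4n+1)\nu s^{4n}\big]
\]
is bounded above, so (T1) holds for large $s_M$. It has at most two positive zeros, counted with multiplicity. It is negative near $0$, positive at $s_1$ and negative at $s_2$. Thus it has exactly one zero in $(s_1,s_2)$, and $F'=-sg''<0$ there. This is (T3).

Now prescribe all corrections through order $\ap^{\,n-1}$, including the multi-trace ones. For $n=4$ these could be the bosonic, heterotic or type II values of \cite{CHM}. They determine the Taylor polynomial $h_n$ of $h$ up to degree $2n$, and conversely. The Hamiltonian
\[
h=h_n(z)+\sum_iz_i^2\big[-3(z_i/\delta)^{2n}+(z_i/\delta)^{4n}\big]
\]
has the prescribed corrections. As $\delta\to0$, the function $g(\delta s)/\delta^2$ converges in $C^2$ on compact sets to \eqref{sextic} with $\mu=3$ and $\nu=1$. Admissibility is unaffected by this rescaling, so $h$ is admissible for small $\delta$.

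\begin{proposition}\label{P3}
Suppose that $g>0$ for all $s>0$ and that $g'\ge0$ for large $s$. Let
\[
C_0=\int_0^\infty\frac{\max(H,0)}{s\sqrt g}\,ds<\infty .
\]
Take the gas \eqref{example} with a profile that vanishes for $\lambda\ge-L$, where $L>C_0+2$. Then, for any $D$ and $\epsilon$, no solution with property (i) reaches $\lambda=-2$.
\end{proposition}

\begin{proof}
The integral is finite because $H\le0$ for both small and large $s$. Until it reaches $\lambda=-2$, the solution is isotropic by uniqueness and obeys \eqref{iso}. The quantity $e^{-\Phi}s$ is non-decreasing, so $s$ stays positive. Since $u^2>g>0$ and $u$ is initially positive, we have $u>\sqrt g$. While $\lambda\ge-L$, the variable $s$ decreases, and by \eqref{plateau} $\lambda$ can rise by at most $C_0$. Hence $\lambda\le-L+C_0<-2$.
\end{proof}

Within the family \eqref{sextic}, the conclusion of the theorem therefore holds for $\mu>2\sqrt\nu$ and fails for $\mu<2\sqrt\nu$.

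\begin{thebibliography}{99}
\bibitem{BV} R.~Brandenberger and C.~Vafa, \emph{Superstrings in the early universe}, Nucl.\ Phys.\ B 316 (1989) 391.
\bibitem{WB} S.~Watson and R.~Brandenberger, \emph{Stabilization of extra dimensions at tree level}, JCAP 11 (2003) 008, hep-th/0307044.
\bibitem{PB} S.~P.~Patil and R.~Brandenberger, \emph{Radion stabilization by stringy effects in general relativity}, Phys.\ Rev.\ D 71 (2005) 103522, hep-th/0401037.
\bibitem{BW} T.~Battefeld and S.~Watson, \emph{String gas cosmology}, Rev.\ Mod.\ Phys.\ 78 (2006) 435, hep-th/0510022.
\bibitem{TV} A.~A.~Tseytlin and C.~Vafa, \emph{Elements of string cosmology}, Nucl.\ Phys.\ B 372 (1992) 443, hep-th/9109048.
\bibitem{HZ} O.~Hohm and B.~Zwiebach, \emph{Duality invariant cosmology to all orders in $\ap$}, Phys.\ Rev.\ D 100 (2019) 126011, arXiv:1905.06963.
\bibitem{BBF0} H.~Bernardo, R.~Brandenberger and G.~Franzmann, \emph{O$(d,d)$ covariant string cosmology to all orders in $\ap$}, JHEP 02 (2020) 178, arXiv:1911.00088.
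\bibitem{BF} H.~Bernardo and G.~Franzmann, \emph{$\ap$-Cosmology: solutions and stability analysis}, JHEP 05 (2020) 073, arXiv:2002.09856.
\bibitem{BBF} H.~Bernardo, R.~Brandenberger and G.~Franzmann, \emph{String cosmology backgrounds from classical string geometry}, arXiv:2005.08324.
\bibitem{QBF} J.~Quintin, H.~Bernardo and G.~Franzmann, \emph{Cosmology at the top of the $\ap$ tower}, arXiv:2105.01083.
\bibitem{GV} M.~Gasperini and G.~Veneziano, \emph{Non-singular pre-big bang scenarios from all-order $\ap$ corrections}, JHEP 07 (2023) 144, arXiv:2305.00222.
\bibitem{Con} P.~Conzinu, G.~Fanizza, M.~Gasperini, E.~Pavone, L.~Tedesco and G.~Veneziano, \emph{From the string vacuum to FLRW or de Sitter via $\ap$ corrections}, arXiv:2308.16076.
\bibitem{PRW} A.~Pradhan, L.~Rufino and S.~Watson, \emph{Cosmological dynamics of the thermal scalar near the Hagedorn temperature}, arXiv:2606.13611.
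\bibitem{Waz} T.~Wa\.zewski, Ann.\ Soc.\ Polon.\ Math.\ 20 (1947) 279.
\bibitem{CHZ} T.~Codina, O.~Hohm and B.~Zwiebach, \emph{2D black holes, Bianchi I cosmologies, and $\ap$}, arXiv:2304.06763.
\bibitem{Perko} L.~Perko, \emph{Differential Equations and Dynamical Systems}, 3rd ed., Springer (2001), Section 3.7.
\bibitem{EGJK} R.~Easther, B.~R.~Greene, M.~G.~Jackson and D.~Kabat, \emph{String windings in the early universe}, hep-th/0409121.
\bibitem{BBF2} H.~Bernardo, R.~Brandenberger and G.~Franzmann, \emph{Solution of the size and horizon problems from classical string geometry}, arXiv:2007.14096.
\bibitem{CHM} T.~Codina, O.~Hohm and D.~Marques, \emph{General string cosmologies at order $\ap^{\,3}$}, arXiv:2107.00053.
\end{thebibliography}

\end{document}
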